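\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\bL{\mathbb{L}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fY{\mathfrak{Y}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\sD{\mathscr{D}}
\newcommand\sL{\mathscr{L}}
\newcommand\sO{\mathscr{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\PV{\mathcal{PV}}
\newcommand\hPV{\widehat{\mathcal{PV}}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\renewcommand\H{\mathrm{H}}
\newcommand\DR{\mathrm{DR}}
\newcommand\Der{\mathrm{Der}}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\Kos{\mathrm{Kos}}
\newcommand\GL{\mathrm{GL}}
\newcommand\gr{\mathrm{gr}}
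\newcommand\red{\mathrm{red}}
\newcommand\an{\mathrm{an}}
\newcommand\tr{\mathrm{tr}}
\newcommand\Tot{\mathrm{Tot}\,}
\newcommand\RG{\mathbf{R}\Gamma}
\newcommand\oL{\mathbf{L}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\pd{\partial}
\newcommand\co{\colon\thinspace}
\newcommand\half{\tfrac{1}{2}}
\newcommand\brh{\llbracket\hbar\rrbracket}
\newcommand\prh{(\!(\hbar)\!)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{properties}[theorem]{Properties}

\begin{document}

\begin{abstract}
We show that every $E_0$ quantisation of an oriented $(-1)$-shifted symplectic derived Artin $1$-stack localises to the perverse sheaf of vanishing cycles, twisted by a local system of rank one. Each orientation has a canonical quantisation, for which the twist is trivial and the monodromy is also recovered. This extends Pridham's comparison for Deligne--Mumford stacks, and the range is optimal, since the comparison fails for Artin $2$-stacks. On a quotient stack, the global sections of the canonical quantisation compute the local cohomology of the Donaldson--Thomas complex with respect to tautological classes.
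\end{abstract}

\title[Quantisation and vanishing cycles on Artin stacks]{Deformation quantisation and vanishing cycles on $(-1)$-shifted symplectic Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Moduli stacks of sheaves on Calabi--Yau threefolds, and of local systems on closed oriented $3$-manifolds, are $(-1)$-shifted symplectic in the sense of \cite{PTVV}. Once an orientation is chosen, there are two ways to attach a sheaf to such a stack $\fX$. The first is to glue the vanishing cycles of local potentials, giving the perverse sheaf $\PV$ of \cite{BBDJS,BBBJ}. The second is deformation quantisation. In \cite{DQvanish}, Pridham defined $E_0$ quantisations $\sL_{\Delta}=(\sL\brh,\delta+\Delta)$ of a line bundle $\sL$ on a derived Artin $N$-stack. He attached to each a power series $\omega(\hbar)=\sum_i\omega_i\hbar^i$ in the de Rham complex, and used this to single out a canonical quantisation of any square root of the dualising line bundle.

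The two constructions are known to agree, after inverting $\hbar$, when $\fX$ is Deligne--Mumford. For a derived critical locus this is \cite[Proposition 4.9]{DQvanish}, which rests on \cite{Sab}. The global statement, with monodromy, is \cite[Theorem 4.38]{exact}, and Gunningham and Safronov \cite{GS} proved its analogue for DQ modules on Lagrangian intersections. These results leave out strictly semistable sheaves and reducible local systems. Near a point with a stabiliser of positive dimension, the local models contain ghost variables of degrees $1$ and $-2$, and a quantisation is an unbounded complex rather than the twisted de Rham complex of a potential.

In this paper, we determine how far the comparison extends. Let $\fX$ be an oriented derived Artin $1$-stack, let $\Delta$ be any quantisation of any line bundle $\sL$, and write $\cQ$ for the analytification of $\sL_\Delta$. Theorem \ref{mainthm} gives a local system $E$ of rank one over $\Cx\brh$ and an isomorphism
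\[
 \cQ[\hbar^{-1}]\cong E\ten_{\Cx\brh}\hPV,
\]
where $\hPV$ is $\PV\ten\Cx\prh$, with the $\hbar$-connection determined by monodromy. No self-duality is assumed. The reduction $E/\hbar$ is a flat structure on the ratio of $\sL$ to the orientation, and Proposition \ref{periodprop} expresses the rest of $E$ through Pridham's series:
\[
 [E]=[E/\hbar]\cdot\exp\Big(-\sum_{i\ge1}\frac{\hbar^i}{i}[\omega_{i+1}]\Big)\ \in\ \H^1(\fX,\Cx\brh^{\by}).
\]
Theorem \ref{canthm} then shows that every orientation has a canonical quantisation, and that for it
\[
 \cQ[\hbar^{-1}]\cong\hPV,
\]
compatibly with $\hbar$-connections.

Two stronger statements suggest themselves, and \S\ref{limitsn} shows that both are false. The first is that the global sections of $\sL_\Delta$ should compute Donaldson--Thomas cohomology. For the canonical quantisation of a quotient stack $[Z/\GL_k]$, Theorem \ref{globalthm} instead gives
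\[
 \RG(\fX,\sL_\Delta)[\hbar^{-1}]\simeq\RG_{\fn}\RG(\fX,\hPV),
\]
the local cohomology at the augmentation ideal $\fn\subset\H^*(B\GL_k)$. This is a Betti counterpart of the renormalised de Rham cohomology of \cite{DG}. The second is that the comparison of sheaves should hold for all Artin $N$-stacks. Proposition \ref{counterprop} gives a $2$-stack whose canonical quantisation does not even localise to a perverse sheaf.

The main idea is to divide the algebra of quantised polyvectors by the left ideal generated in positive degrees, a form of BRST reduction \cite{KoS}. The quotient resolves a simple DQ module, in the sense of \cite{KS}, along a formal Lagrangian in the cotangent bundle of a smooth variety (Lemma \ref{reslemma}). After a gauge transformation, this Lagrangian is the graph of $df$ for a potential $f$. Any two such gauges lie in a family over an open subset of $\bA^1$, and because $\fX$ is treated as an Artin stack, the family is itself a chart. This makes the comparison independent of the gauge. The use of isotopies to glue vanishing cycles comes from \cite{BBDJS,HHR}, and we take the local comparison with twisted de Rham complexes from \cite{GS}.

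Throughout, $\fX$ is a strongly quasi-compact derived Artin stack, locally of finite presentation over $\Cx$, with a $(-1)$-shifted symplectic structure $\omega$ and the corresponding Poisson structure $\pi$ of \cite{poisson}. Except in \S\ref{highersn} it is a $1$-stack, meaning that its truncation is an algebraic stack in the classical sense. A \emph{quantisation} is a line bundle $\sL$, in degree $0$, with a point in the homotopy fibre over $\pi$ of the map $Q\cP(\sL,-1)\to\cP(\fX,-1)$ of \cite{DQvanish}. Gradings are cohomological. Constructible sheaves live on analytifications of truncations, which we denote by the same letters as the derived objects.

\tableofcontents

\section{Quantisations on charts}\label{chartsn}

In this section, we pass from stacky CDGAs to models with finitely many generators, and collect the results we need on quantisations and vanishing cycles.

\subsection{Charts and stabilisations}

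Let $U\to\fX$ be a smooth morphism of relative dimension $m$ from a derived affine scheme. Write $A_U$ for the relative de Rham algebra with its Hodge filtration, so $\gr^iA_U\simeq\RG(U,\Lambda^i\Omega^1_{U/\fX})[-i]$. This is the product total complex of the stacky CDGA which \cite[\S 3]{poisson} associates to the \v Cech nerve of $U$. The $A_U$ are homotopy formally \'etale over $\fX$, and they resolve it.

\begin{definition}
A \emph{chart} for $U$ is a CDGA $(A,\delta)$ whose underlying graded algebra has the form
\[
 O(Y)[u_1,\ldots,u_l,c_1,\ldots,c_m],\qquad \deg u_a<0,\quad \deg c_j=1,
\]
together with a filtered equivalence $A\simeq A_U$. Here $Y$ is a smooth affine scheme with \'etale co-ordinates $x_1,\ldots,x_n$, and $A$ is filtered by powers of the ideal $(c)$.
\end{definition}

Thus $A/(c)$ is a model for $O(U)$, and the truncation of $U$ is cut out by an ideal $I\subset O(Y)$. If $\fm_A\subset A$ is the ideal of a closed point $z\in U$, then $\fm_A/\fm_A^2\simeq\bL_{\fX}|_z$.

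\begin{definition}
An \emph{elementary stabilisation} is a map $A\to A[w,\delta w]$, for a free generator $w$ of degree $\le0$. Its target is a chart for $U\by\bA^1$ if $\deg w=0$, and for $U$ otherwise. A map of charts is \emph{strictly \'etale} if, for suitable generators, it is the base change of an \'etale map $Y'\to Y$. A \emph{stabilisation} is a composite of elementary stabilisations and strictly \'etale maps.
\end{definition}

\begin{lemma}\label{chartlemma}
\begin{enumerate}
\item If $\Omega^1_{U/\fX}$ is free, then any model $O(Y)[u]$ for $O(U)$ extends to a chart. In particular, $U$ is covered by Zariski opens having charts in which $Y$ is an affine space.
\item Let $V\to U$ be smooth over $\fX$, let $A$ be a chart for $V$, and let $B$ be a chart for $U$ in which $Y$ is an affine space. Then each closed point $z\in V$ has a Zariski neighbourhood $V'$ with a chart $A'$ for which $V'\to U$ and $V'\to V$ are represented by stabilisations $B\to A'\leftarrow A$.
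\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we argue as for the filtered models of \cite{HS}. Take a cofibrant stacky CDGA $\bar{A}$ representing $A_U$, set $A=O(Y)[u,c]$ with $\delta c=0$, and choose a quasi-isomorphism $\phi\co\gr\bar{A}\to\gr A$. Suppose that $\delta$ and $\phi$ have been corrected so that $\delta^2$ and $\delta\phi-\phi\delta$ raise the filtration by at least $k\ge 1$. Their leading terms form a cocycle of weight $k$ in the cone of
\[
 \Der(\gr A,\gr A)\to\Der(\gr\bar{A},\gr A).
\]
This cone is acyclic, so corrections of weight $k$ remove the leading terms. The process stops because the filtration on $A$ is finite. For the last statement, $O(U)$ is homotopically finitely presented, so locally has a free model on finitely many generators.

For (2), $B$ is cofibrant as a complete filtered CDGA, so $A_U\to A_V$ is represented by a morphism $\phi\co B\to A$. Let $C$ be the cone of the identity on the quotient of $\fm_B/\fm_B^2$ by its degree $1$ part, and let $\ell\co B\to C$ be the natural derivation at the image of $z$. Then $A':=A\ten\mathrm{Sym}(C)$ is a stabilisation of $A$. It maps by a surjective filtered quasi-isomorphism to the square-zero extension $A\oplus C$, where $A$ acts on $C$ through $z$. Hence $(\phi,\ell)$ lifts to $\phi'\co B\to A'$.

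The map $\fm_B/\fm_B^2\to\fm_{A'}/\fm_{A'}^2$ is injective: in degrees $\le0$ by construction, and in degree $1$ because $V\to U$ is smooth. It is a quasi-isomorphism, since both sides compute $\bL_{\fX}|_z$. We may thus choose $w_i\in\fm_{A'}$ of degrees $\le0$ such that the $w_i$ and $\delta w_i$ give a basis of the cokernel. Then $B[w_i,\delta w_i]\to A'$ is strictly \'etale near $z$.
\end{proof}

\subsection{Quantisations and their sheaves}\label{quantsn}

Let $M$ be a strict line bundle on a chart $A$, which after shrinking is free on a generator of degree $0$. Write $\sD=\sD_A(M)$ for its differential operators, with the order filtration $F$. A quantisation of $M$ is an element $\Delta\in\prod_{k\ge2}\hbar^{k-1}F_k\sD$ of degree $1$ for which
\[
 D:=\delta_M+\Delta
\]
has square zero. A \emph{gauge transformation} is $g=\exp(\gamma)$, for $\gamma$ of degree $0$ in the same product. It acts on $M\brh$, and replaces $D$ with $gDg^{-1}$. The \emph{centre} is the differential graded associative algebra
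\[
 T:=\Big(\prod_{k\ge0}\hbar^kF_k\sD,\ [D,-]\Big),
\]
denoted $T_\Delta Q\widehat{\mathrm{Pol}}(M,-1)$ in \cite[Definition 1.20]{DQvanish}. Its reduction $T/\hbar$ is the completed algebra of functions on the cotangent bundle of $A$, with the Hamiltonian differential of $\delta+\pi$.

A quantisation of $\fX$ is a homotopy coherent family of quantisations of the $A_U$. The operators allowed in \cite[\S 3.2]{DQvanish} are the differential operators on the total complex which lower its filtration by a bounded amount. The definitions therefore apply to any complete filtered CDGA whose associated graded algebra is free over a smooth algebra, and on a chart the boundedness condition is empty. Restriction along a homotopy formally \'etale map $B\to A$ is given by the two projections from
\[
 \sD_B(M)\by_{\Diff_B(M,M\ten_BA)}\sD_A(M\ten_BA).
\]
The first projection is a filtered quasi-isomorphism as soon as either map to the base is surjective on $\gr^F$. This holds when $B\to A$ is surjective, which is the case used in \cite{DQvanish}. It also holds when $A$ is \'etale over a free extension of $B$. Strings of maps of either kind compute the same derived complexes of differential operators on diagrams, so they define the same $\infty$-functor, and we use the second kind.

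\begin{properties}\label{Qprops}
We will use the following facts.
\begin{enumerate}
\item\label{Q1} A quantisation of $\fX$ is represented on each small chart by a pair $(M,\Delta)$. An equivalence between two representatives is locally an isomorphism of strict line bundles followed by a gauge transformation. The restriction of $(M,\Delta)$ along a stabilisation $B\to A$ is $(M\ten_BA,\Delta\ten1)$, because $(\Delta,\Delta\ten1)$ lies in the fibre product above.

\item\label{Q2} By \cite[Lemma 1.33, proof of Proposition 1.38, and \S 3.3]{DQvanish}, there is a natural multiplicative quasi-isomorphism $\mu(-,\Delta)$ from an associative model of $\DR(A)\brh$ to $T$. The series $\omega(\hbar)$ maps, up to a specified homotopy, to the cocycle $\sigma:=\hbar^2\pd\Delta/\pd\hbar$.

The map $\DR(A)\to\DR(A/(c))$ is a quasi-isomorphism, since contraction with $\sum_jc_j\pd_{c_j}$ trivialises the positive graded pieces of the filtration by $(c,dc)$. Thus $\H^*(T)\cong\H^*(U,\Cx)\brh$ by \cite{Bhatt} and \cite[Theorem IV.1.1]{Har}. Likewise, the analytic version $T^{\an}$ is a resolution of the constant sheaf $\Cx\brh$.

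\item\label{Q3} Call $M$ a \emph{half-density line} if it is a square root of the Berezinian of $A$, regraded to have its generator in degree $0$. Co-ordinates give one, namely $(A,\delta+\half\mathrm{div}\,\delta)$. The Berezinian is a right $\sD_A$-module, so by \cite[Proposition 4.6 and Remark 4.7]{DQvanish}, $M$ has a self-dual quantisation of $\pi$ with $[\omega_i]=0$ for all $i\ge2$, unique up to equivalence. We call it the \emph{distinguished} quantisation.
\end{enumerate}
\end{properties}

\begin{definition}
Write $\sL_\Delta(U):=(M\brh,D)$, and let $\RG(\fX,\sL_\Delta)$ be the homotopy limit of these complexes. Define $\cQ_U$ to be the restriction to $U$ of the complex of analytic sheaves $((M\ten_{O(Y)}\sO_Y^{\an})\brh,D)$.
\end{definition}

The last definition makes sense for all models in non-negative chain degrees with finitely many generators in each bidegree, on completing along the filtration. It preserves quasi-isomorphisms, as we see on graded pieces modulo $\hbar$, so it inherits the functoriality of $\sL_\Delta$. The transition map for a stabilisation is $v\mapsto v\ten1$. This is a quasi-isomorphism on stalks, by the holomorphic Poincar\'e lemma when $\deg w=0$ and by the Koszul contraction otherwise. By Lemma \ref{chartlemma}, the $\cQ_U$ thus form a complex $\cQ$ of sheaves on $\fX$.

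\subsection{Darboux charts}

The following is the Darboux theorem of \cite{BBBJ} with the ghosts retained; such models are studied in \cite{FK}.

\begin{lemma}\label{darbouxlemma}
Every $\Cx$-point of $\fX$ lifts to a point $z$ of a chart
\[
 A=O(Y)[\xi_1,\ldots,\xi_n,b_1,\ldots,b_m,c_1,\ldots,c_m],\qquad\deg\xi_i=-1,\quad\deg b_j=-2,
\]
with $m=\dim\H^1(\bL_{\fX}|_z)$, on which $\omega\simeq\sum dx_id\xi_i+\sum dc_jdb_j$ and $\delta=\{S,-\}$. Here $S$ has degree $0$, $\{S,S\}=0$, and $f:=S|_Y$ vanishes on $U^{\red}$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.8]{BBBJ} and Lemma \ref{chartlemma}, there is a chart for which $\fm_A/\fm_A^2$ has zero differential at $z$. Self-duality of $\bL_{\fX}$ then gives the degrees and numbers of the generators. The class of $\omega$ in $\H^1\DR(A)\cong\H^1\DR(A/(c))$ vanishes by \cite[Proposition 5.7]{BBJ}. Truncating a primitive, we find that $\omega\simeq d\nu$ for a $1$-form $\nu$ of degree $-1$ whose Lie derivative along $\delta$ is $d$-exact. By minimality, $d\nu$ is strictly non-degenerate near $z$.

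Give $x,c,b,\xi$ the weights $0,1,1,2$. Then $\nu$ has weights $\ge2$, and modulo exact forms its weight $2$ part is $\sum\xi_i'dx_i+\sum b_j'dc_j$. By non-degeneracy we may take $\xi',b'$, up to sign, as new generators. A term $\nu_k$ of lowest weight $k>2$ is the contraction of the weight $2$ symplectic form with a vector field of weight $k-2$. That vector field is nilpotent in each degree, and its flow removes $d\nu_k$. Since the $c_j$ are odd, only finitely many weights occur, so this puts $d\nu$ in the stated form.

By Cartan's formula, the contraction of $d\nu$ with $\delta$ is exact, giving $S$. The element $\{S,S\}$ is a Casimir of degree $1$, so is zero. Finally, $I=(\pd_if)$, so $f$ is locally constant on $U^{\red}$, and we shrink $Y$ and subtract a constant.
\end{proof}

We normalise signs so that the bracket on such a \emph{Darboux chart} is generated by the Laplacian $\Delta_0=\sum\pd_{x_i}\pd_{\xi_i}+\sum\pd_{c_j}\pd_{b_j}$ on half-densities \cite{Khu}. Set
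\begin{equation}\label{darbouxeq}
 D=[\Delta_0,S]+\hbar\Delta_0,\qquad \nabla=\hbar^2\pd_\hbar-S-\hbar\big(\deg+\half(n-3m)\big).
\end{equation}
The last bracket is the Lie derivative of half-densities along the grading vector field. We have $D^2=0$, and $[\hbar^2\pd_\hbar-S,D]=\hbar D$ gives $[\nabla,D]=0$. Thus $\hbar\Delta_0$ is a self-dual quantisation of the half-density line $(A,[\Delta_0,S])$ for which $\sigma$ is exact in $T$. It is therefore the distinguished quantisation.

\subsection{Vanishing cycles}

By \cite[Theorem 3.18]{BBBJ}, each $U$ has a d-critical structure, compatible with smooth pullback and given by $f+I^2$ on a Darboux chart. A \emph{critical chart} is a presentation of $U$ as the critical locus of a function $f$ on a smooth $Y$, inducing this structure.

Write $K:=\det\bL_{\fX}|_{\fX^{\red}}$. A critical chart gives an isomorphism
\[
 \iota_f\co K\ten(\det\Omega^1_{U/\fX})^{\ten2}\to(\Omega^n_Y)^{\ten2}
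\]
on $U^{\red}$. For a Darboux chart it is, up to a constant, the one coming from the pairings of $\xi$ with $x$ and of $b$ with $c$. At a point $z$, the source is canonically $(\det T^*_zU)^{\ten2}$, and $\iota_f$ is multiplication by the determinant of the Hessian of $f$ on $T_zY/T_zU$ \cite[Theorem 2.28]{Joyce}.

We now fix an orientation, meaning a square root $K^{1/2}$ of $K$, and let $\PV$ be the perverse sheaf of \cite[Theorem 4.8]{BBBJ}. Each local square root $r\co K^{1/2}\ten\det\Omega^1_{U/\fX}\to\Omega^n_Y$ of $\iota_f$ identifies $\PV|_U[m]$ with the perverse sheaf $\phi_f$ of vanishing cycles. We take the monodromy of $\PV$ to be $(-1)^{n-m}$ times that of $\phi_f$. Let $\hPV$ be the corresponding differential perverse sheaf, denoted $\mathrm{RH}^{-1}(\PV)$ in \cite{GS}. Define
\[
 \DR_f:=(\Omega_Y^{\bullet,\an}\prh,\ d+\hbar^{-1}df)[n]\big|_U,\qquad\nabla_f:=\hbar^2\pd_\hbar-f-\half(n-m)\hbar.
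\]

\begin{proposition}\label{localprop}
For algebraic or analytic critical charts, there are horizontal isomorphisms $\rho_{f,r}=-\rho_{f,-r}\co\hPV|_U\to\DR_f[-m]$, natural for local isomorphisms of critical charts. Those for the charts
\[
 (Y\by\bA^1_t,f)\ \text{ on }\ U\by\bA^1,\qquad(Y\by\bA^1_y,f+\half y^2)\ \text{ on }\ U
\]
are obtained from $\rho_{f,r}$ by multiplying by $1$ and by $dy$ respectively, up to factors in $\Cx^{\by}$ depending only on $(n,m)$.
\end{proposition}
\begin{proof}
This combines known results. By construction, the isomorphisms $\PV|_U[m]\cong\phi_f$ are natural, and are related on the two products by Thom--Sebastiani isomorphisms; see \cite[Theorem 6.9]{BBDJS} and \cite[Proposition 4.5]{BBBJ}. Refining \cite{Sab,SS}, Gunningham and Safronov construct isomorphisms of differential perverse sheaves between twisted de Rham complexes and $\mathrm{RH}^{-1}(\phi_f)$, natural in $(Y,f)$ and compatible with Thom--Sebastiani isomorphisms \cite[\S 5]{GS}. The last term of $\nabla_f$ accounts for the sign $(-1)^{n-m}$. On the two factors $\bA^1$, the horizontal cohomology classes are the constant multiples of $1$ and of $dy$, since $y^2dy$ is cohomologous to $-\hbar\,dy$.
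\end{proof}

\section{Reduction to twisted de Rham complexes}\label{redsn}

In this section, we fix a chart $A$ and a quantisation $(M,\Delta)$ of $\pi$ on it, and show that after a gauge transformation $\cQ_U[\hbar^{-1}]$ is a twisted de Rham complex.

\subsection{The Lagrangian module of a quantisation}

The top degree part $M^m$ of $M$ is the free $O(Y)$-module on $e:=c_1\cdots c_m$. Let $J\subset T$ be the left ideal generated by the elements of positive degree. Moving the $c_j$ and $\hbar\pd_{u_a}$ to the right of every monomial, we see that these generate $J$. We also see that the action on $M^m$ identifies $(T/J)^0$ with
\[
 W_0:=\prod_{k\ge0}\hbar^kF_k\sD_Y,
\]
and that $T/J$ is the free right $W_0$-module on the monomials in the $u_a$ and $\eta_j:=\hbar\pd_{c_j}$. There are finitely many of these in each degree.

The differential $[D,-]$ preserves $J$, and is $W_0$-linear on $T/J$ because $[D,T^0]\subset T^1$. Since $D$ kills $M^m$, evaluation is a chain map
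\begin{equation}\label{eveq}
 (T/J)\ten_{W_0}M^m\brh\to(M\brh,D).
\end{equation}
It is injective and its cokernel is killed by $\hbar^m$, so it becomes an isomorphism on inverting $\hbar$.

\begin{definition}
Let $\hat{O}$ be the $I$-adic completion of $O(Y)$, and set
\[
 W:=\hat{O}\llbracket\hbar,\hbar\pd_1,\ldots,\hbar\pd_n\rrbracket,\qquad P:=(T/J)\ten_{W_0}W,\qquad\cN:=\H^0P.
\]
We write $p_i$ for the image of $\hbar\pd_i$ in $W/\hbar=\hat{O}\llbracket p\rrbracket$, and we also write $e$ for the image of $1$ in $\cN$.
\end{definition}

\begin{lemma}\label{reslemma}
The complex $P$ is a free resolution of $\cN$, which is $\hbar$-adically complete and has no $\hbar$-torsion. The ring $\cN/\hbar$ defines a regular subscheme $\Lambda\subset\mathrm{Spec}\,\hat{O}\llbracket p\rrbracket$ of dimension $n$, meeting $\{p=0\}$ in the truncation of $U$. Its tangent spaces at the points of $U$ are Lagrangian.
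\end{lemma}
\begin{proof}
The reduction $P/\hbar=\hat{O}\llbracket p\rrbracket[u,\eta]$ is a CDGA, obtained from $T/\hbar$ by killing the generators of positive degree and completing. The closed points of $\mathrm{Spec}\,\hat{O}\llbracket p\rrbracket$ are the $(z,0)$ with $z\in U$. At such a point, the linearisation of $T/\hbar$ is a shifted cone of $\pi^\sharp$, so is acyclic by non-degeneracy. The linearisation of $P/\hbar$ is its brutal truncation to degrees $\le0$, so is exact in negative degrees. The linearised differential is Hamiltonian, so in degree $0$ its kernel is the symplectic orthogonal of its image. Hence the image is a Lagrangian subspace of $\langle dx_i,dp_i\rangle$.

After localising at $(z,0)$, we may therefore choose the generators of negative degree to consist of pairs $(w,\delta w)$, together with $n$ generators of degree $-1$ whose differentials are part of a regular system of parameters. Thus $P/\hbar$ has cohomology only in degree $0$, and $\Lambda$ is regular with the stated tangent spaces. Modulo $(p)$, the differentials of the $u_a$ of degree $-1$ generate $I$ and those of the $\eta_j$ vanish. The claims about $P$ follow, because $P$ is complete and torsion-free.
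\end{proof}

\begin{definition}
Say that $\Delta$ is \emph{transverse} at $z\in U$ if $T_{(z,0)}\Lambda\to T_zY$ is an isomorphism. This is an open condition on $z$, and we say that $\Delta$ is transverse if it holds everywhere.
\end{definition}

\begin{lemma}\label{translemma}
If $\Delta$ is transverse, then $a\mapsto ea$ is a bijection $\hat{O}\brh\to\cN$, and
\begin{equation}\label{acteq}
 (ea)\cdot\hbar\pd_i=-e(\alpha_ia+\hbar\pd_ia)
\end{equation}
for a closed form $\alpha=\sum\alpha_idx_i=df+\hbar\beta$. Here $f\in\hat{O}$ vanishes on $U^{\red}$, and its partial derivatives generate $I\hat{O}$. There is a natural isomorphism
\begin{equation}\label{redeq}
 \cQ_U[\hbar^{-1}]\cong(\hat{\Omega}_Y^{\bullet,\an}\prh,\ d+\hbar^{-1}\alpha)[n-m]
\end{equation}
in the derived category, where the hat denotes completion along $U$, normalised by $e\mapsto dx_1\cdots dx_n$.
\end{lemma}
\begin{proof}
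By transversality and Nakayama's lemma, the $p_i$ vanish in $O(\Lambda)/I$. So $\hat{O}\to O(\Lambda)$ is surjective, by completeness. Both rings are regular of dimension $n$ at every point of $U$, so it is an isomorphism. This gives the bijection, and we define $\alpha_i$ by $e\cdot\hbar\pd_i=-e\alpha_i$. Then \eqref{acteq} follows, and $\alpha$ is closed because the $\hbar\pd_i$ commute.

Modulo $\hbar$, the $\alpha_i$ generate $I\hat{O}$, since $\Lambda\cap\{p=0\}=U$. By \cite[Theorem IV.1.1]{Har}, $\hat{\Omega}_Y^{\bullet,\an}$ resolves $\Cx_U$ and the algebraic complex $\hat{\Omega}^\bullet_Y$ computes $\H^*(U,\Cx)$. The local analytic primitives of $\alpha\bmod\hbar$ are locally constant on $U^{\red}$, and those which vanish there glue. The class of $\alpha\bmod\hbar$ in $\H^1(U,\Cx)$ is thus zero, which gives $f$.

The Koszul complex $\Kos$ of the commuting elements $\hbar\pd_i+\alpha_i\in W$ is a second free resolution of $\cN$. So there is a homotopy equivalence $\psi\co P\to\Kos$ which is the identity in degree $0$, unique up to homotopy. Tensoring $\Kos$ with $\hat{\sO}_Y^{\an}\brh$ and inverting $\hbar$ gives the twisted de Rham complex of $\alpha$. It remains to see that replacing $\sO_Y^{\an}$ with $\hat{\sO}_Y^{\an}$ in the analytification of the source of \eqref{eveq} is a quasi-isomorphism. We may check this over Stein opens and modulo $\hbar$. There it holds because the complex is semi-free over a Koszul algebra on generators of $I$.
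\end{proof}

\begin{definition}
Say that $\Delta$ is \emph{good} if it is transverse and $f$ comes from $O(Y)$.
\end{definition}

Note that $\Lambda$ and $f$ depend only on the Poisson structure underlying $\Delta$.

\begin{examples}\label{stabex}
For the operator $D$ of \eqref{darbouxeq}, we have $[D,\xi_i]\equiv\hbar\pd_i+\pd_if$ modulo $J$. This quantisation is therefore good, with $f=S|_Y$ and $\beta=0$.

The constructions above commute with tensor products, so we can read off the effect of an elementary stabilisation on a good quantisation from the factor $\Cx[w,\delta w]$.
\begin{enumerate}
\item If $\deg w\le-2$, then $Y$, $\alpha$ and \eqref{redeq} are unchanged.
\item If $\deg w=-1$, put $y=\delta w$. The gauge transformation $\exp(\half\hbar\pd_y^2)$ fixes $1$ and takes $y\pd_w$ to $(y+\hbar\pd_y)\pd_w$. The result is good, with potential $f+\half y^2$ and the same $\beta$. Under \eqref{redeq}, the transition map is multiplication by $dy$.
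\item If $\deg w=0$, the factor is the de Rham complex of $\bA^1$. The result is good, with the same $f$ and $\beta$, and the transition map is pullback of forms.
\end{enumerate}
\end{examples}

\subsection{Families of gauge transformations}

Let $g_t$ be a $\Cx[t]$-linear gauge transformation, defined over an affine open $\tilde{Y}\subset Y\by\bA^1$. Write $D_t=g_tDg_t^{-1}$ and $\gamma_t=\dot{g}_tg_t^{-1}$. Let $G_t\in\prod_{k\ge2}\hbar^kF_k\sD_{\tilde{Y}/\bA^1}$ be the image of $\hbar\gamma_t$ modulo $J$, and let $\bar{G}_t(x,p)\in(p)^2$ be its reduction modulo $\hbar$. Applying $g_t$ to the stabilisation $A[t,dt]$ gives the quantisation
\[
 \tilde{D}=g_t(D+dt\,\pd_t)g_t^{-1}=D_t+dt\,(\pd_t-\gamma_t).
\]

\begin{lemma}\label{familylemma}
Suppose that $D_t$ is transverse at $z$ whenever $z\in U$ and $(z,t)\in\tilde{Y}$. Then $\tilde{D}$ is transverse, with form $\tilde{\alpha}=\alpha_t+\tau\,dt$, where $\alpha_t$ is the form of $D_t$ and $e\tau=-eG_t$. In particular,
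\begin{equation}\label{HJeq}
 \dot{f}_t=-\bar{G}_t(x,-df_t)\in I^2.
\end{equation}
The isomorphisms \eqref{redeq} for $\tilde{D}$ and $D_t$ commute with restriction to the slice at $t$.
\end{lemma}
\begin{proof}
Lemma \ref{reslemma} and the construction of $\alpha$ and $\psi$ apply with $t$ as a parameter, giving $\psi\co P_t\to\Kos_t$. After adjoining $\hbar\pd_t$ to $W$, the complex $\tilde{P}$ of $\tilde{D}$ is the cone of left multiplication by $\hbar\pd_t-\hbar\gamma_t$ on $P_t$. Its $\H^0$ thus has the additional relation $e\cdot\hbar\pd_t=eG_t$. This gives transversality and the formula for $\tilde{\alpha}$, and \eqref{HJeq} is its reduction modulo $\hbar$.

The Koszul complex of $\tilde{\alpha}$ is likewise the cone of $\hbar\pd_t+\tau$ on $\Kos_t$. The chain map
\[
 (\hbar\pd_t+\tau)\psi-\psi(\hbar\pd_t-\hbar\gamma_t)
\]
does not involve $\hbar\pd_t$. On $\H^0$ it sends $e$ to $e(\tau+G_t)=0$, so it is null-homotopic. A null-homotopy gives an equivalence of the two cones which is triangular, with $\psi$ on the diagonal. On both sides, restriction to a slice is projection to the quotient term of the cone followed by evaluation at $t$, and $\psi$ commutes with evaluation.
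\end{proof}

\begin{lemma}\label{goodlemma}
Near any closed point $z\in U$, there is a gauge transformation making $\Delta$ good. If $g_0,g_1$ are two such, then they are the values at $t=0,1$ of a family $g_t$ for which $\tilde{D}$ is good, defined over an affine open $\tilde{Y}$ containing $(z,0)$ and $(z,1)$.
\end{lemma}
\begin{proof}
Every $G\in\prod_{k\ge2}\hbar^kF_k\sD_Y$ acts on $M$ through the coefficients, and gives a gauge transformation $\exp(\hbar^{-1}G)$. Conjugation by this preserves $J$, so it moves $\Lambda$ by the Hamiltonian flow of $\bar{G}$. For $\bar{G}=\half\sum q_{ij}p_ip_j$ with $q$ constant, the flow is the shear $(x,p)\mapsto(x\pm qp,p)$. A generic such shear makes the Lagrangian $T_{(z,0)}\Lambda$ transverse to the fibre. So we may assume that $\Delta$ is transverse.

We now use the usual finite determinacy argument. Choose $F\in O(Y)$ with $f-F\in I^3$. If $f-F\in I^k$ with $k\ge3$, then since the $\pd_if$ generate $I$, there is $G\in\hbar^kF_k\sD_Y$ with $\bar{G}(x,-df)\equiv f-F$ modulo $I^{k+1}$. The family $\exp(s\hbar^{-1}G)$ preserves transversality. By \eqref{HJeq}, it has $f_s-f\in I^k$, and hence
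\[
 \pd_sf_s\equiv-\bar{G}(x,-df)\mod I^{2k-2}.
\]
As $2k-2\ge k+1$, we get $f_s-F\in I^{k+1}$ at $s=1$. The product of these gauge transformations over $k\ge3$ converges, and it replaces $f$ with $F$.

For the second statement, start with $g_t=\exp(t\log(g_1g_0^{-1}))g_0$. Take $\tilde{Y}$ to be an affine open containing both points and avoiding the closed locus where transversality fails. The potential $\tilde{f}$ restricts to the regular functions $f_0,f_1$ at $t=0,1$, so $\tilde{f}-(1-t)f_0-tf_1$ is divisible by $t(1-t)$. Truncating the quotient gives $F\in O(\tilde{Y})$ with $\tilde{f}-F\in t(1-t)I^3$. We apply the previous paragraph to $\tilde{D}$. The derivatives $\pd_{x_i}\tilde{f}$ already generate $I$, and $t(1-t)$ is not a zero divisor modulo any $I^k$. So at each step we can take $G$ to be divisible by $t(1-t)$ and free of $\pd_t$. The correction is then a family of gauge transformations which is trivial at $t=0,1$.
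\end{proof}

\begin{lemma}\label{critlemma}
If $\Delta$ is good, then $(Y,f)$ is a critical chart, after shrinking $Y$ around $U$.
\end{lemma}
\begin{proof}
The critical locus is $U$ by Lemma \ref{translemma}. By Lemma \ref{goodlemma} and \eqref{HJeq}, the d-critical structure $f+I^2$ does not depend on the choice of good gauge. By Examples \ref{stabex} it is compatible with stabilisations, so by Lemma \ref{chartlemma} it is independent of the chart and compatible with smooth pullback. It therefore suffices to treat a Darboux chart. There, a gauge transformation makes the underlying Poisson structure that of $\hbar\Delta_0$, and then $f=S|_Y$.
\end{proof}

\section{Quantisation for derived Artin $1$-stacks}\label{globalsn}

We now glue the local comparisons, and identify the resulting twist.

\subsection{Comparing quantisations and vanishing cycles}

Suppose that $\Delta$ is good. The solutions $a\in\hat{\sO}_Y^{\an}\brh$ of $da+a\beta=0$ form a local system of rank one over $\Cx\brh$. If $a$ is a local generator, then multiplication by $a$ maps $\DR_f[-m]$ to the right-hand side of \eqref{redeq}. It is a quasi-isomorphism, by the completion argument of Lemma \ref{translemma}.

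\begin{definition}
For such an $a$, and a local square root $r$ of $\iota_f$, define
\[
 \theta_{r,a}\co\hPV|_U\to\cQ_U[\hbar^{-1}]
\]
by composing $\rho_{f,r}$, multiplication by $a$, and the inverse of \eqref{redeq}. Define $\lambda(\theta_{r,a})\co K^{1/2}\to\sL$, analytically locally on $U^{\red}$, by the composite
\[
 K^{1/2}\ten\det\Omega^1_{U/\fX}\xrightarrow{\ r\ }\Omega_Y^n\xrightarrow{\ dx_1\cdots dx_n\mapsto a|_{\hbar=0}\,e\ }M^m=\sL\ten\det\Omega^1_{U/\fX}.
\]
\end{definition}

Invariantly, $a$ is an isomorphism to $\cN\ten M^m$ from the right module $\hat{\Omega}^{n,\an}_Y\brh$ twisted by $\hbar^{-1}df$. These constructions are thus independent of the co-ordinates and of $e$.

It follows from Lemma \ref{goodlemma} that $\cQ[\hbar^{-1}]$ is perverse. For any $\Delta$, and any $g$ making it good, let
\[
 E_g\subset\cHom(\hPV,\cQ[\hbar^{-1}])|_U
\]
be the $\Cx\brh$-span of the isomorphisms $g^{-1}\theta_{r,a}$. This is a local system of rank one, since $\phi_f$ has non-zero stalks at all points of $U$ by \cite{AC}. The assignment $\lambda$ defines a linear map on $E_g/\hbar$.

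\begin{proposition}\label{indepprop}
The subsheaf $E_g$ and the map $\lambda$ are independent of $g$.
\end{proposition}
\begin{proof}
Fix $z$, and join $g_0$ to $g_1$ by a family as in Lemma \ref{goodlemma}. Write $\tilde{U}=\tilde{Y}\cap(U\by\bA^1)$, with projection $\mathrm{pr}\co\tilde{U}\to U$. The good quantisation $\tilde{D}$ gives a local system of rank one
\[
 \tilde{E}\subset\cHom(\mathrm{pr}^{-1}\hPV,\mathrm{pr}^{-1}\cQ[\hbar^{-1}])=\mathrm{pr}^{-1}\cHom(\hPV,\cQ[\hbar^{-1}]).
\]
We claim that its generator $\tilde{\theta}_{r,a}$ restricts on the slice at $t$ to $\theta_{r_t,a_t}$, up to a constant depending only on $(n,m)$. By Lemma \ref{familylemma}, we need only check this for $\rho$. By \eqref{HJeq}, $\pd_t\tilde{f}=\sum v_i\pd_i\tilde{f}$ with $v_i\in I$. The flow of $\pd_t-\sum v_i\pd_i$ gives a local analytic isomorphism from $(Y\by\bA^1,f_t)$ to $(\tilde{Y},\tilde{f})$, which is the identity on the slice and on $\tilde{U}$. The claim now follows from Proposition \ref{localprop}.

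The fibre of $\mathrm{pr}$ over $z$ is Zariski open in $\bA^1$, so is connected. On it, $\tilde{E}$ is a locally constant subsheaf of a constant sheaf, so is constant. Hence $E_{g_0}$ and $E_{g_1}$ have the same stalk at $z$.

It remains to show that $\lambda(\theta_{r_t,a_t})(z)$ is locally constant in $t$. Let $H$ be the Hessian of $f_t$ at $z$, and let $\half\sum q_{ij}p_ip_j$ be the quadratic part of $\bar{G}_t$ at $z$. Then \eqref{HJeq} gives $\dot{H}=-HqH$. Since $r_t(z)^2$ is proportional to the determinant of $H$ on $T_zY/T_zU$, we have
\[
 \pd_t\log r_t(z)=-\half\tr(qH).
\]
On the other hand, $\alpha$ vanishes at $z$ modulo $\hbar$. By \eqref{acteq}, a monomial of degree $k$ in the $\hbar\pd_i$ therefore sends $e$ to an element whose value at $z$ is divisible by $\hbar^{\lceil k/2\rceil}$. So only the quadratic symbol of $G_t$ contributes to $eG_t$ at $z$ modulo $\hbar^2$. Since $e\cdot\hbar^2\pd_i\pd_j=e(\alpha_i\alpha_j+\hbar\pd_j\alpha_i)$, we get $\tau(z)\equiv-\half\hbar\,\tr(qH)$ modulo $\hbar^2$. The equation $da+a\tilde{\beta}=0$ then gives
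\[
 \pd_t\log a_t(z)|_{\hbar=0}=\half\tr(qH),
\]
and the two logarithmic derivatives cancel.
\end{proof}

\begin{theorem}\label{mainthm}
Let $\fX$ be an oriented $(-1)$-shifted symplectic derived Artin $1$-stack. For every quantisation $(\sL,\Delta)$, there are a local system $E$ of rank one over $\Cx\brh$ on $\fX$ and isomorphisms
\[
 E\ten_{\Cx\brh}\hPV\cong\cQ[\hbar^{-1}],\qquad\lambda\co(E/\hbar)\ten_{\Cx}\sO^{\an}_{\fX^{\red}}\cong(\sL|_{\fX^{\red}}\ten K^{-1/2})^{\an},
\]
all natural for equivalences of quantisations.
\end{theorem}
\begin{proof}
Proposition \ref{indepprop} gives a subsheaf $E$ of $\cHom(\hPV,\cQ[\hbar^{-1}])$ on each chart. It is independent of the representative of the quantisation, by Properties \ref{Qprops}(\ref{Q1}), and it is compatible with strictly \'etale maps. Examples \ref{stabex} and Proposition \ref{localprop} show that it is compatible with elementary stabilisations. By Lemma \ref{chartlemma}, it is therefore independent of the chart, and compatible with all smooth maps $V\to U$ over $\fX$. So it descends to $\fX$. Evaluation $E\ten\hPV\to\cQ[\hbar^{-1}]$ is a morphism of perverse sheaves which is locally an isomorphism.

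The same argument glues $\lambda$, once we deal with the constants in Proposition \ref{localprop}. The elementary stabilisations with $\deg w=-1$ and $\deg w=0$ add $(1,0)$ and $(1,1)$ to $(n,m)$, and they multiply $\lambda$ by constants depending only on $(n,m)$. Performing them in either order gives isomorphic charts, so the product of the constants along a sequence of such steps depends only on its end points. Any two pairs $(n,m)$ have a common successor. We can therefore remove the constants by rescaling $\lambda$ by a function of $(n,m)$, and we do so.
\end{proof}

\begin{remark}
If $\fX$ has no orientation, the theorem applies on the $\mu_2$-gerbe of orientations, which is \'etale over $\fX$. In particular, a line bundle can only be quantised if $2c_1(\sL)=c_1(\bL_{\fX})$ in $\H^2(\fX,\Cx)$. The square root hypothesis in \cite{DQvanish} is thus necessary at the level of rational Chern classes.
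\end{remark}

\subsection{Connections and generalised symplectic structures}

Write $[\omega_i]\in\H^1(\fX,\Cx)$ for the class of the torsor of local analytic primitives of $\omega_i$. By Properties \ref{Qprops}(\ref{Q2}), the local solutions $\Gamma\in(T^{\an})^0$ of $[D,\Gamma]=\sigma$, modulo coboundaries, form a $\Cx\brh$-torsor $\cC$ on $\fX$ with class $\sum_i\hbar^i[\omega_i]$. The equation says that
\[
 \nabla_\Gamma:=\hbar^2\pd_\hbar+\Gamma
\]
commutes with $D$. Gauge transformations act on these operators by conjugation and stabilisations by $\Gamma\mapsto\Gamma\ten1$, so sections of $\cC$ give connections on $\cQ[\hbar^{-1}]$.

\begin{proposition}\label{periodprop}
Each local generator $\theta$ of $E$ is horizontal for exactly one local section $\Gamma_\theta$ of $\cC$. We have $[\omega_0]=[\omega_1]=0$ in $\H^1(\fX,\Cx)$, and
\[
 [E]=[E/\hbar]\cdot\exp\Big(-\sum_{i\ge1}\frac{\hbar^i}{i}[\omega_{i+1}]\Big)\ \in\ \H^1(\fX,\Cx\brh^{\by}).
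\]
\end{proposition}
\begin{proof}
We may assume that $\Delta$ is good and $\theta=\theta_{r,a}$, and we extend scalars to the analytic version of $W$. Consider the operator $v\mapsto\hbar^2\pd_\hbar v+\Gamma v$ on $P$. Its commutator with the differential is $v\mapsto\pm v\sigma$, which vanishes because $\sigma$ has degree $1$. It satisfies the Leibniz rule for the derivation $\hbar^2\pd_\hbar$ of $W$, and it induces $\nabla_\Gamma$ under \eqref{eveq}. In the same way, $\nabla_f$ is induced by an operator on the Koszul complex of the $\hbar\pd_i+\pd_if$.

The element $a$ gives a homotopy equivalence between the two complexes. Its failure to commute with these operators is a $W$-linear chain map, so is determined up to homotopy by an endomorphism of $\cN$. By \eqref{acteq}, the endomorphisms of $\cN$ are the $h\in\hat{\sO}_Y^{\an}\brh$ with $dh=0$, namely the constants. Thus $\nabla_\Gamma$ differs from the transport of $\nabla_f$ by an element of $\Cx\brh$, which proves the first statement.

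For $h\in\Cx\brh^{\by}$, we have $\Gamma_{h\theta}=\Gamma_\theta-\hbar^2\pd_\hbar\log h$. So $\cC$ is the pushout of the torsor of generators of $E$ along $-\hbar^2\pd_\hbar\log$. Writing $[E]=[E/\hbar]\exp(\sum_{i\ge1}\epsilon_i\hbar^i)$, we obtain $\sum_i\hbar^i[\omega_i]=-\sum_{i\ge1}i\epsilon_i\hbar^{i+1}$.
\end{proof}

\subsection{Canonical quantisations}

The Berezinian of a chart restricts to $K$ on $U^{\red}$, so the following makes sense.

\begin{definition}\label{candef}
A \emph{canonical quantisation} of $(\fX,\omega,K^{1/2})$ is a quantisation $(\sL,\Delta)$ with an isomorphism $j\co K^{1/2}\to\sL|_{\fX^{\red}}$, such that
\begin{enumerate}
\item $[\omega_i]=0$ for all $i\ge2$, and
\item on a covering family of charts, $(\sL,\Delta)$ is equivalent to the distinguished quantisation of a half-density line, by an equivalence under which $j^{\ten2}$ is the identity of $K$.
\end{enumerate}
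\end{definition}

Suppose that $\det\bL_{\fX}$ has a right $\sD$-module structure given on charts by that of the Berezinian, as does the dualising line bundle of a Deligne--Mumford stack. Then the quantisation which \cite[Proposition 4.6]{DQvanish} singles out for a square root is canonical in this sense. The next theorem does not need such a structure as input.

\begin{theorem}\label{canthm}
Every oriented $(-1)$-shifted symplectic derived Artin $1$-stack has a canonical quantisation, unique up to equivalence. Its localisation carries a connection which is given by \eqref{darbouxeq} on Darboux charts, under suitable local equivalences, and there is a horizontal isomorphism
\[
 \cQ[\hbar^{-1}]\cong\hPV.
\]
\end{theorem}
\begin{proof}
Let $\cG$ be the stack, on the smooth site of $\fX$, of quantisations which are locally equivalent to distinguished ones. The differential of $\Cx[w,\delta w]$ has zero divergence, so stabilisations preserve half-density lines and self-duality. Since $\omega(\hbar)$ is functorial, they preserve distinguished quantisations. Any two half-density lines on a chart are \'etale locally isomorphic. By Properties \ref{Qprops}(\ref{Q3}) and Lemma \ref{chartlemma}, $\cG$ is therefore locally non-empty and locally connected.

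The automorphisms of $M$ and the gauge transformations with trivial symbol together form the group
\[
 (A^0)^{\by}\ltimes\exp\Big(\prod_{k\ge1}\hbar^kF_k\sD\Big)^0=(T^0)^{\by}.
\]
The same holds after tensoring with forms on simplices. The space of automorphisms of $(M,\Delta)$ over $\pi$ thus has $\pi_0=\H^0(T)^{\by}$ and $\pi_i=\H^{-i}(T)$ for $i>0$. By Properties \ref{Qprops}(\ref{Q2}), $\cG$ is a gerbe banded by the constant group $\Cx\brh^{\by}$.

This group acts on $E$ by scalars. For the quantisation \eqref{darbouxeq} we have $\beta=0$, so $E$ is generated by $\theta_{r,1}$ on the \'etale double cover where $r$ exists. Hence the stack of objects of $\cG$ equipped with a generator of $E$ is locally non-empty, and any two of its objects are uniquely isomorphic. It therefore has a unique global object $(\sL,\Delta,\theta)$, and $\theta$ is the isomorphism we want.

Condition (1) of Definition \ref{candef} follows from Proposition \ref{periodprop}. Set $j=\lambda(\theta)$. On a Darboux chart, $\lambda(\theta_{r,1})$ is algebraic, and its square is a constant multiple of the identity of $K$, by the description of $\iota_f$ there. Rescaling the local equivalences by constants gives condition (2).

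Conversely, take any canonical quantisation $(\sL,\Delta,j)$. On Darboux charts, $j$ is locally a constant multiple of $\lambda(\theta_{r,1})$, so it comes from a global generator of $E/\hbar$. By condition (1) and Proposition \ref{periodprop}, this lifts to a generator of $E$. So the quantisation is equivalent to the one constructed above.

Finally, $\theta$ is horizontal for the global section $\Gamma_\theta$ of $\cC$. On a Darboux chart, the operator $\nabla$ of \eqref{darbouxeq} multiplies $e$, which has degree $m$, by $-f-\half(n-m)\hbar$. This is also how $\nabla_f$ acts on $dx_1\cdots dx_n$. The constant in the proof of Proposition \ref{periodprop} is thus zero, so $\nabla$ is the connection attached to $\theta_{r,1}$.
\end{proof}

Changing the local equivalences in the theorem changes the connection by $\hbar^2\pd_\hbar\log h$, for $h\in\Cx\brh^{\by}$ locally constant. The formula \eqref{darbouxeq} therefore determines the connection up to conjugation by scalars, and hence determines the monodromy of $\PV$.

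\section{Global sections and higher stacks}\label{limitsn}

We now look at the two ways in which one might try to strengthen Theorem \ref{canthm}.

\subsection{Quotient stacks}

Theorem \ref{canthm} computes the result of inverting $\hbar$ and then taking global sections. When stabilisers have positive dimension, the order matters.

Let $\fX=[Z/\GL_k]$, for a quasi-compact quasi-separated derived scheme $Z$. This includes character stacks, and quasi-compact open substacks of moduli of coherent sheaves on projective Calabi--Yau threefolds. Write $R=\H^*(B\GL_k,\Cx)$, a polynomial ring on generators of positive even degrees, and let $\fn$ be its augmentation ideal. Via $\mu(-,\Delta)$, the complexes $\sL_\Delta(U)$ are modules over $\DR(A_U)\simeq\RG(U,\Cx)$, compatibly with restriction and analytification. Hence $\RG(\fX,\sL_\Delta)$ is an $R$-module.

\begin{theorem}\label{globalthm}
For the canonical quantisation of $\fX=[Z/\GL_k]$, analytification induces an equivalence
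\[
 \RG(\fX,\sL_\Delta)[\hbar^{-1}]\simeq\RG_{\fn}\RG(\fX,\hPV).
\]
In particular, $\RG(\fX,\sL_\Delta)[\hbar^{-1}]\to\RG(\fX,\hPV)$ is an equivalence if and only if $\H^*(\fX,\PV)$ is finite-dimensional.
\end{theorem}
\begin{proof}
Write $\sL_\Delta(Z)$ for the homotopy limit of $\sL_\Delta(U)$ over affine opens $U\subset Z$. We first show that
\begin{equation}\label{gagaeq}
 \sL_\Delta(Z)[\hbar^{-1}]\to\RG(Z,\cQ[\hbar^{-1}])
\end{equation}
is an equivalence. Both sides satisfy \'etale descent in $Z$. For the left side, this is because rational \'etale descent amounts to Nisnevich excision and finite Galois descent, both of which commute with inverting $\hbar$.

\'Etale locally near a point, $Z$ maps over $\fX$ to the Darboux chart of Lemma \ref{darbouxlemma} at the image of that point. The map is smooth, because the chart has minimal relative dimension. We may thus replace $Z$ with an affine whose chart is obtained from a Darboux chart by elementary stabilisations with $\deg w=0$ and a strictly \'etale map, with the quantisation coming from \eqref{darbouxeq}. Then $\alpha=df$, and the proof of Lemma \ref{translemma} applies equally to algebraic sections. It identifies \eqref{gagaeq} with the natural map from the algebraic to the analytic hypercohomology of $(\Omega^\bullet_Y\prh,d+\hbar^{-1}df)$. That map is an isomorphism by \cite[proof of Theorem 1.1]{Sab}; see also \cite{SS}.

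Next, let $N^\bullet$ be a Cartesian module over the cosimplicial algebra $R^\bullet=\RG(\GL_k^\bullet,\Cx)$, whose totalisation is $R$. We claim that
\[
 \Cx\ten_R^{\oL}\Tot N^\bullet\simeq N^0.
\]
Indeed, $\Cx$ is a perfect $R$-module, so the tensor product commutes with $\mathrm{Tot}$. By Eilenberg--Moore, $\Cx\ten_R^{\oL}R^\bullet\simeq R^{\bullet+1}$. So $\Cx\ten_R^{\oL}N^\bullet$ is the d\'ecalage $N^{\bullet+1}$, whose totalisation is $N^0$.

This applies to $\RG(Z\by\GL_k^\bullet,\hPV)$. It also applies to $\sL_\Delta(Z\by\GL_k^\bullet)$, since passing from $U$ to $U\by\GL_k$ tensors $M$ with the de Rham complex of $\GL_k$, which has finite-dimensional cohomology. Therefore $\Cx\ten^{\oL}_R-$ turns the map
\[
 \RG(\fX,\sL_\Delta)[\hbar^{-1}]\to\RG(\fX,\hPV)
\]
into the equivalence \eqref{gagaeq}. The map thus becomes an equivalence on applying $\RG_{\fn}$.

Now $\RG(\fX,\sL_\Delta)$ is derived $\hbar$-complete, and its reduction $\RG(Z,\sL)^{\GL_k}$ is cohomologically bounded above. So it is itself bounded above, and $\fn$ acts locally nilpotently on its cohomology. This remains true after inverting $\hbar$, so $\RG_{\fn}$ does not change the source. For the last statement, $\H^*(\fX,\PV)$ is a finitely generated $R$-module, so is $\fn$-torsion exactly when it is finite-dimensional.
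\end{proof}

\begin{example}
For $\fX=T^*[-1]B\bG_m$, we have $\PV=\Cx[-1]$, whose cohomology lies in degrees $1,3,5,\ldots$. By contrast, $\RG(\fX,\sL_\Delta)\simeq\Cx[b]\brh$ lies in degrees $0,-2,-4,\ldots$, as does $\RG_{\fn}(R)[-1]$.
\end{example}

\subsection{Artin $2$-stacks}\label{highersn}

The definition of $\cQ$ in \S\ref{quantsn} applies to any derived Artin $N$-stack. For $N>1$, the local models can have even generators of positive degree, and these contribute vanishing cycles of their own.

Let $\fY$ be the smooth linear $2$-stack over $\bA^1=\mathrm{Spec}\,\Cx[x]$ associated to the complex $\sO\xrightarrow{x}\sO$ in degrees $[-2,-1]$. It is isomorphic to $\bA^1$ away from the origin, where its fibre is $B\bG_a\by B^2\bG_a$. Put $\fX=T^*[-1]\fY$. The truncation of $\fX$ is $\fY$, with the zero d-critical structure, so on the atlas $\bA^1\to\fY$ the sheaf of vanishing cycles is $\Cx[1]$.

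\begin{proposition}\label{counterprop}
The canonical quantisation of $\fX=T^*[-1]\fY$ exists, but $\cQ[\hbar^{-1}]$ is not perverse. Its stalk at the origin has cohomology of rank $2$ in degree $-1$, rank $1$ in degree $0$, and rank $0$ otherwise.
\end{proposition}
\begin{proof}
The Dold--Kan presentation of $\fY$ gives the stacky CDGA $\Cx[x,c,y]$, with $c,y$ in cochain degrees $1,2$ and differential $c\mapsto xy$. The corresponding model for $\fX$ is the completion $A$, along $(c,y)$, of
\[
 \Cx[x,c,y,\xi,b,\zeta],\qquad\deg(\xi,b,\zeta)=(-1,-2,-3).
\]
Its differential is $\delta=[\Delta_0,S]$, where $S=xyb$ and $\Delta_0=\pd_x\pd_\xi+\pd_c\pd_b+\pd_y\pd_\zeta$. Since the presentation is linear, the other terms of the resolution of $\fX$ are completed tensor products of $A$ with algebras $\Cx[w,\delta w]$. Their complexes of polyvectors are quasi-isomorphic to that of $A$, so quantisations of $\fX$ are the same as quantisations of $A$. As $\Delta_0S=0$, the module $A$ is a half-density line. The calculation following \eqref{darbouxeq} shows that $\hbar\Delta_0$ is its self-dual quantisation with all $[\omega_i]=0$.

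We identify $1\in A$ with $dx\,dy\,db$, and $\xi,\zeta,c$ with contraction by $\pd_x,\pd_y,\pd_b$. Over a disc about $x=0$, this turns $\cQ$ into a complex of forms in $x,y,b$ with differential $\hbar d+dS$. The vector fields $v=x\pd_x-y\pd_y$ and $v=y\pd_y-b\pd_b$ kill $S$, so the commutator of the differential with contraction by $v$ is $\hbar$ times the Lie derivative. Division by non-zero weights preserves convergence on the disc. After inverting $\hbar$, we may therefore restrict to forms invariant under both vector fields. An invariant $l$-form has cohomological degree $l-3$.

The invariant forms are topologically spanned by $1$ and by the products of $S^i$, for $i\ge1$, with monomials in $d\log S$, $d\log x$ and $d\log y$. They form the direct sum of
\[
 \Cx\llbracket S,\hbar\rrbracket\to\Cx\llbracket S,\hbar\rrbracket\,dS
\]
and three copies of
\[
 S\,\Cx\llbracket S,\hbar\rrbracket\to\Cx\llbracket S,\hbar\rrbracket\,dS,
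\]
multiplied by $d\log x$, $d\log y$ and $d\log x\,d\log y$ respectively. In each case the differential is $h\mapsto(h+\hbar h')\,dS$. The first map is bijective. The second is injective, with cokernel free of rank one over $\Cx\brh$. This gives the stated ranks, for every disc, and hence for the stalk.

Away from the origin, $\fX$ is $T^*[-1]\bG_m$, so $\cQ[\hbar^{-1}]$ is a local system of rank one in degree $-1$. The cohomology sheaf in degree $-1$ thus has a non-zero section supported at the origin, which is impossible for a perverse sheaf on $\bA^1$.
\end{proof}

\end{document}
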